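\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prot}{Protocol}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Cs}{C^{\mathrm{s}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Quantum Private Information Retrieval from MDS-Coded and Colluding Servers: The Capacity for a Finite Number of Files}
\author{Claude}
\date{Autonomous unpublished manuscript}
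\maketitle

\begin{abstract}
We study quantum private information retrieval (QPIR) of one of $m$ files from $n$ entangled servers that store an $[n,k]$ MDS code and of which any $t$ may collude. We neither restrict the class of schemes nor let $m$ tend to infinity. For $k+t>n$ and $t\ge n/2$ (with $t>n/2$ if $k=n$), we prove that the capacity of QPIR and of symmetric QPIR is exactly $k/(k+(k+t-n)(m-1))$ once $m$ reaches an explicit threshold. This holds for every MDS code. For all $k+t>n$ and all $m$, we find the reciprocal of the capacity to within $n/2$. For $k+t\le n$, the value $\min\{1,2(n-k-t+1)/n\}$ is known to be the capacity of schemes induced from strongly linear PIR. We prove that, for any given $m$, it is the unrestricted capacity only when it equals $1$, and we give explicit larger rates. The converse uses weak monotonicity of the von Neumann entropy. The capacity-achieving scheme hides a random subgroup of the stabilizer from the colluding servers.
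\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor \emph{et al.} \cite{chor}, lets a user download one of several files without telling the servers which one. Its capacity, the best ratio of file size to download, is known for replicated storage \cite{SJ1,SJ2} and for MDS-coded storage without collusion \cite{BU}. With an $[n,k]$ MDS code and $t$ colluding servers, the star-product scheme \cite{FGHK} has rate $1-(k+t-1)/n$ when $k+t\le n$. Sun and Jafar \cite{SJ3} disproved the formula conjectured for a finite number $m$ of files, solved several cases with $m=2$, and showed that the capacity tends to zero as $m\to\infty$ when $k+t>n$. Further schemes, and capacities of restricted linear classes, have been found recently \cite{STXZ,SZ}.

In quantum PIR (QPIR), the servers share entanglement and answer classical queries with quantum systems. Symmetric QPIR (QSPIR) also hides the undesired files from the user. For replicated storage, Song and Hayashi proved that the QSPIR capacity is $\min\{1,2(n-t)/n\}$ \cite{SH1,SH2}. Allaix \emph{et al.} \cite{ASHPHH} treated coded storage with $k+t\le n$. They proved that $\min\{1,2(n-k-t+1)/n\}$ is the capacity of two classes of schemes induced from strongly linear PIR, and that for $t=1$ it is the limit of the unrestricted capacity as $m\to\infty$. They left the general capacity open, noting that it might be larger for very few files. For $k+t>n$ their scheme gives no positive rate.

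\subsection{Contributions}

\begin{table*}[t]
\centering
\caption{The unrestricted QPIR capacity $C_m$ with $m\ge2$ files. For $k+t\le n$, $C_\infty=\min\{1,2(n-k-t+1)/n\}$.}
\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Parameters & From \cite{ASHPHH} & This paper\\
\hline
$k+t-1\le n/2$ & $C_m=1$ & no other parameters give $C_m=1$\\
$n/2<k+t-1<n$ & $C_m\ge C_\infty$ & $C_\infty<C_m\le C_\infty+2kt/(nm)$\\
$t=1$, $n/2<k<n$, $\rho=k/n$ & $C_m\to2(1-\rho)$ & $C_m\ge2(1-\rho)/(1-(2\rho-1)\rho^{m-1})$\\
$k+t>n$ & -- & $1/C_m$ to within $n/2$\\
$k+t>n$ and \eqref{eq:range} & -- & $C_m=k/(k+(k+t-n)(m-1))$\\
\hline
\end{tabular}
\end{table*}

We study the capacity over all quantum schemes for fixed $m$; see Table~\ref{tab}. Our main result is its exact value when $k+t>n$, at least half of the servers collude, and $m$ is large enough. To our knowledge, no exact unrestricted capacity below $1$ was known for QPIR from coded storage with finitely many files. In the range $k+t\le n$ of \cite{ASHPHH}, we show that their formula, whenever it is below $1$, is exceeded for \emph{every} $m$. We do not determine the exact capacity there. The cases left open are listed in Section~\ref{sec:concl}.

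The converse reveals the contents of some servers to the user, a step that for $k+t>n$ follows the classical converse of \cite{SJ3}. It then uses weak monotonicity to cancel the negative conditional entropies caused by entanglement. This inequality is familiar from the quantum Singleton bound and from computation over quantum multiple-access channels \cite{YJ}.

The schemes use the stabilizer construction of \cite{SH2,ASHPHH}, abstracted in \cite{box} as the $N$-sum box. The idea of giving the undesired answers a redundancy that colluding servers cannot see is due to \cite{SJ3} and was developed in \cite{STXZ}. We obtain it by choosing the measured stabilizer elements at random and proving that $t$ servers cannot detect them. Our scheme for $t=1$ uses the pattern of sums from \cite{SJ1,BU}.

\subsection{Organization}

Sections~\ref{sec:prel} and \ref{sec:model} give the preliminaries and the model. Section~\ref{sec:main} states the results. The schemes are constructed in Section~\ref{sec:ach}, and the converse is proved in Section~\ref{sec:conv}. Section~\ref{sec:concl} concludes the paper.

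\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. The standard bilinear form is $\ip{\cdot}{\cdot}$, and $\star$ is the entrywise product. A set used as a subscript selects the corresponding variables or systems. Distances between distributions are in total variation.

We use two facts about a finite field $\F$. In a space of dimension $a$, at most $a$ independent uniform vectors are linearly dependent with probability at most $1/(|\F|-1)$, and at least $a$ such vectors fail to span with probability at most $1/(|\F|-1)$. A nonzero polynomial of degree $e$ vanishes at a uniform point with probability at most $e/|\F|$ (the Schwartz--Zippel lemma).

\subsection{Linear codes and distributed data storage}

The files $X=(X^1,\dots,X^m)$ are independent and uniform in $\F_q^{\beta\times k}$. Let $\cC$ be a linear $[n,k]$ MDS code whose generator matrix has columns $g_1,\dots,g_n$. Server $s$ stores $Y_s=(Y_s^1,\dots,Y_s^m)$, where $Y_s^i=X^ig_s$. The contents of any $k$ servers are independent and determine $X$. By grouping rows, we may regard each file as an $\ell\times k$ matrix over an extension field $\F$ of $\F_q$, encoded with the same generator matrix.

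For distinct locators $\alpha_1,\dots,\alpha_n$, let $\RS_j=\{(f(\alpha_s))_s:\deg f<j\}$. Rescaling its coordinates gives a generalized Reed--Solomon (GRS) code. With $\gamma_s=\prod_{s'\ne s}(\alpha_s-\alpha_{s'})^{-1}$ we have
\begin{equation}\label{eq:gamma}
\sum_s\gamma_s\alpha_s^j=\begin{cases}0,&0\le j\le n-2,\\1,&j=n-1,\end{cases}
\end{equation}
and hence $\RS_j^\perp=\gamma\star\RS_{n-j}$.

\begin{lemm}\label{lem:count}
Let $a_1,\dots,a_n\in\{0,\dots,\ell\}$ satisfy $\sum_sa_s\ge k\ell$. One can choose $a_s$ vectors $u\in\F^\ell$ for each server $s$ so that the symbols $\ip{u}{Y_s^i}$ determine $X^i$.
\end{lemm}
\begin{proof}
List the servers in order, repeating $s$ exactly $a_s$ times. Assign the $\ell$ standard basis vectors cyclically along this list. Each is assigned at least $k$ times and never twice to one server. So each row of $X^i$ is seen at $k$ distinct servers.
\end{proof}

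\subsection{Preliminaries on quantum information theory}

We use the chain rule, data processing, and the following standard facts about the von Neumann entropy \cite{NC}. Conditioning does not increase entropy. We have $|H(\cA|\mathcal B)|\le\log\dim\cA$, so a conditional mutual information with $\cA$ as one argument is at most $2\log\dim\cA$. \emph{Weak monotonicity} states that
\begin{equation}\label{eq:wm}
H(\cA|\mathcal B)+H(\cA|\mathcal B')\ge0
\end{equation}
for every state on $\cA\otimes\mathcal B\otimes\mathcal B'$. Finally, if $U$ and $W$ are independent classical variables and $W'$ is a function of $W$, then
\begin{equation}\label{eq:ind}
I(\cA;U|W')\le I(\cA;U|W),
\end{equation}
because the two sides equal $I(\cA W';U)$ and $I(\cA W;U)$.

\subsection{Stabilizer formalism}

Let $\chi$ be a nontrivial additive character of $\F$. On qudits with basis indexed by $\F$, the Weyl operators are $\mathsf X(x)|u\rangle=|u+x\rangle$ and $\mathsf Z(z)|u\rangle=\chi(\ip zu)|u\rangle$. We need only the following case of the construction in \cite{SH2,box}.

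\begin{prop}\label{prop:box}
Let $O\subseteq\F^{nd}$ be a subspace, and let $|\psi\rangle$ be the uniform superposition over $O^\perp$. The states $\mathsf X(x)\mathsf Z(z)|\psi\rangle$ and $\mathsf X(x')\mathsf Z(z')|\psi\rangle$ agree up to a phase if $(x-x',z-z')\in O^\perp\times O$, and are orthogonal otherwise.
\end{prop}
\begin{proof}
If $x-x'\notin O^\perp$, the supports are disjoint. Otherwise the inner product is a phase times the average of $\chi(\ip{z-z'}{u})$ over $u\in O^\perp$.
\end{proof}

Give $d$ of the qudits to each server. Server $s$ then selects its Weyl operator by an \emph{input} $x_s\in V_s=\F^{2d}$. Put $V=V_1\times\dots\times V_n$ and regard $\Lambda=O\times O^\perp$ as a subspace of $V$. A user who receives all the qudits can learn $\ip{\phi}{x}$ for every $\phi\in\Lambda$, where $x=(x_1,\dots,x_n)$.

\section{Notions of PIR}\label{sec:model}

We use the model of \cite{ASHPHH}, with $1\le k\le n$, $1\le t<n$ and $m\ge2$.

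\textbf{Shared entanglement.} The servers hold finite-dimensional systems $\cH_1,\dots,\cH_n$ in an arbitrary joint state that is independent of the files and the queries. This includes shared randomness.

\textbf{Query.} To retrieve $X^\theta$, the user draws classical queries $Q=(Q_1,\dots,Q_n)$ independently of $X$.

\textbf{Response.} Server $s$ applies a quantum channel from $\cH_s$ to $\cA_s$ that depends on $(Q_s,Y_s)$, and sends $\cA_s$.

\textbf{Decoding.} The user estimates $X^\theta$ by a measurement of $\cA=\cA_{[n]}$ that depends on $(\theta,Q)$. The error probability is maximized over $\theta$.

\begin{defi}[Secrecy]
A \emph{QPIR scheme} must have user secrecy: for every set $T$ of $t$ servers, the distribution of $Q_T$ does not depend on $\theta$. A \emph{QSPIR scheme} must also have server secrecy: $I(\cA;X|X^\theta Q)=0$ for every $\theta$.
\end{defi}

For error-free schemes this form of server secrecy is equivalent to the one in \cite{ASHPHH}. Both secrecy conditions are required to hold exactly.

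\begin{defi}[Rate and capacity]
The rate is $L/D$, where $L=k\beta\log q$ and $D=\sum_s\log\dim\cA_s$. The capacity $C_m$ is the supremum of the limiting rates of sequences of QPIR schemes with $m$ files whose error probability tends to zero. The capacity $\Cs_m\le C_m$ is defined in the same way for QSPIR.
\end{defi}

These are the capacities with $\epsilon=0$ in \cite{ASHPHH}. As there, the upload is not counted, and the storage code is part of the scheme unless it is specified.

\section{Main results}\label{sec:main}

Throughout the paper, let
\begin{gather*}
c=(n-k-t+1)^+,\qquad r=\max\{1,k+t-n\},\\
C_\infty=\min\{1,2c/n\}.
\end{gather*}
We first state a converse for all parameters. It is proved in Section~\ref{sec:conv}.

\begin{theo}[Converse]\label{th:conv}
\[
C_m\le C_\infty+\min\left\{\frac{(1-C_\infty)k}{k+r(m-1)},\ \frac{2kt}{nrm}\right\}.
\]
\end{theo}

For $k+t>n$ we have $C_\infty=0$, and Section~\ref{sec:hidden} proves the following.

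\begin{theo}[Achievability for $k+t>n$]\label{th:ach}
Let $k+t>n$. For every MDS storage code,
\[
\Cs_m\ge\min\left\{R_0,\ \frac{\min\{2t,n\}}{n}\cdot\frac{k}{k+r(m-1)}\right\},
\]
where $R_0=2/n$ if $k<n$, and $R_0=2/(n+m-1)$ if $k=n$.
\end{theo}

Together, the two theorems give our main capacity result.

\begin{coro}[Exact capacity]\label{co:exact}
Let $k+t>n$ and $2t\ge n$. Suppose that
\begin{equation}\label{eq:range}
\begin{cases}
2(k+t-n)(m-1)\ge k(n-2)&\text{if }k<n,\\
(2t-n)(m-1)\ge n(n-2)&\text{if }k=n.
\end{cases}
\end{equation}
Then, for every MDS storage code,
\begin{equation}\label{eq:exact}
C_m=\Cs_m=\frac{k}{k+(k+t-n)(m-1)}.
\end{equation}
\end{coro}

Indeed, \eqref{eq:range} says precisely that the right side of \eqref{eq:exact} is at most $R_0$. For example, $(n,k,t)=(3,2,2)$ gives $C_m=2/(m+1)$ for all $m\ge2$. At $m=2$ this is $2/3$, whereas the classical capacity is $6/11$ \cite{SJ3}. The hypothesis $2t\ge n$ cannot be dropped: for $2t<n$, the second term in Theorem~\ref{th:conv} is smaller than \eqref{eq:exact} for all large $m$.

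\begin{coro}[All parameters with $k+t>n$]\label{co:first}
Let $k+t>n$ and $A=nr/(k\min\{2t,n\})$. For every $m\ge2$,
\[
Am\le\frac1{C_m}\le\frac1{\Cs_m}\le Am+\frac n2 .
\]
\end{coro}

The lower bound follows from Theorem~\ref{th:conv} and $r\le k$. In Theorem~\ref{th:ach}, the reciprocal of the second term is $Am+n(k-r)/(k\min\{2t,n\})\le Am+n/2$. Also $1/R_0\le Am+n/2$, because $A\ge1/2$ when $k=n$.

We turn to the range $k+t\le n$, where $\Cs_m\ge C_\infty$ by \cite[Corollary~IV.1]{ASHPHH}. The next theorem is proved in Section~\ref{sec:star}.

\begin{theo}[Achievability for $k+t\le n$]\label{th:strict}
Let $n/2<k+t-1<n$. For every GRS storage code over $\F_q$,
\[
C_m\ge C_\infty+\frac{q^{-tm(c+1)}}{n}.
\]
If $k\ge2$, the same bound holds for $\Cs_m$.
\end{theo}

\begin{coro}\label{co:dich}
Let $k+t\le n$ and $m\ge2$. If $k+t-1\le n/2$, then $C_m=\Cs_m=1$. Otherwise $C_\infty<C_m<1$, and $\Cs_m=C_\infty$ if and only if $k=1$.
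\end{coro}

This combines Theorems~\ref{th:conv} and \ref{th:strict} with \cite[Corollary~IV.1]{ASHPHH} and, for $k=1$, with the QSPIR capacity of \cite{SH2}. In particular, the QSPIR capacity depends on $m$ when $k\ge2$ and $k+t-1>n/2$, since it exceeds $C_\infty$ and tends to $C_\infty$.

Without collusion we obtain a much larger gain, proved in Section~\ref{sec:t1}.

\begin{theo}[Achievability without collusion]\label{th:t1}
Let $t=1$ and $\rho=k/n\ge1/2$. For every GRS storage code,
\[
\Cs_m\ge\frac{2}{1+\rho+\dots+\rho^{m-2}+2\rho^{m-1}}.
\]
\end{theo}

For $\rho<1$ this rate equals $2(1-\rho)/(1-(2\rho-1)\rho^{m-1})$. The scheme is dimension-squared in the sense of \cite{ASHPHH}: each server's operation is determined by a classical PIR answer with at most $(\dim\cA_s)^2$ values. By \cite[Theorem~IV.1]{ASHPHH}, such schemes achieve at most twice the classical capacity, which is $(1-\rho)/(1-\rho^m)$ \cite{BU}. So for fixed $1/2<\rho<1$, the capacity of this class, without the assumption of strong linearity, is $C_\infty+\Theta(\rho^m)$.

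\section{Achievability}\label{sec:ach}

\subsection{From linear queries to QPIR schemes}

All three schemes work over a large extension field $\F$ and use Proposition~\ref{prop:box}. Server $s$ receives matrices $\bM_s^i\in\F^{2d\times\ell}$ for $i\in[m]$ and uses the input
\[
x_s=\sum_{i=1}^m\bM_s^iY_s^i .
\]
The rate is $k\ell/(nd)$.

\begin{defi}\label{def:design}
A \emph{linear design with defect $\eta$} assigns to each $\theta$ a random pair $(\bM,G)$, where $G$ is a subspace of $\Lambda$, such that:
\begin{enumerate}
\item[(a)] for every $\phi\in G$, the value $\ip\phi x$ depends on no file other than $X^\theta$;
\item[(b)] with probability at least $1-\eta$, these values determine $X^\theta$;
\item[(c)] for every set $T$ of $t$ servers, the distributions of $\bM_T$ for different $\theta$ are within $\eta$ of each other.
\end{enumerate}
It is \emph{maskable} if no nonzero vector of $G$ is supported within a set of $t$ servers.
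\end{defi}

The next lemma gives exact secrecy at no cost in rate. Its second step repairs one marginal at a time, as in \cite{AGM}, but uses an erasure symbol so that the loss does not depend on the alphabet size.

\begin{lemm}\label{lem:convert}
A linear design with defect $\eta$ gives a QPIR scheme of the same rate with error probability $O(\eta)$. A maskable one gives a QSPIR scheme of the same rate with error probability $O(\eta+1/|\F|)$. The constants depend only on $n$ and $m$.
\end{lemm}

\begin{proof}
\emph{Server secrecy.} In the maskable case, the user also draws a matrix $\bN$ with $2nd$ columns, uniformly among those whose columns span $G^\perp\subseteq V$. Server $s$ receives its block of rows $\bN_s$. The servers share a uniform $\xi\in\F^{2nd}$, and server $s$ adds $\bN_s\xi$ to its input. The values $\ip\phi x$ with $\phi\in G$ are unchanged. The new input is uniform on a coset of $G^\perp$, and by (a) this coset depends on no undesired file. So server secrecy holds.

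Maskability means that $G^\perp$ projects onto $V_T$ whenever $|T|\le t$. This has two consequences. First, the inputs of any $t$ servers are now uniform and independent of $X$. Second, given $(\bM,G)$, the matrix $\bN_T$ is within $1/(|\F|-1)$ of uniform, since the columns of $\bN$ are that close to independent uniform vectors of $G^\perp$. Thus (c) still holds after we enlarge $\eta$ by $2/(|\F|-1)$.

The user can compute $G$ from $\bN$. In the case without masking, he decodes with the largest subspace satisfying (a), which is a function of $(\theta,\bM)$.

\emph{User secrecy.} Add a query symbol $\bot$, on which a server uses a fresh uniform input. For a measure $P$ on query tuples and $W\subseteq[n]$, let $P^W$ be its marginal on $W$, restricted to tuples with no $\bot$ in $W$.

Start with the query distributions $P_1,\dots,P_m$. Visit all sets $W$ with $|W|\le t$ in order of nonincreasing size. At $W$, add to each $P_\theta$ the measure $\max_iP_i^W-P_\theta^W$, with $\bot$ in all positions outside $W$. This makes $P_\theta^W$ independent of $\theta$. It changes $P_\theta^{W'}$ only for $W'\subseteq W$, so it preserves the equalities already obtained.

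If each measure has so far gained mass at most $\zeta$, a step adds at most $m(2\eta+2\zeta)$. There are at most $2^n$ steps, so the total added mass is $O(\eta)$. The last step, $W=\emptyset$, equalizes the total masses, and we then normalize. By inclusion--exclusion, the measures $P^W$ with $W\subseteq T$ determine the marginal of $P$ on $T$. Hence user secrecy is exact, and the error probability is $O(\eta)$.

In every added tuple, at most $t$ entries differ from $\bot$, and they agree with some original query tuple. In the maskable case the whole input is then uniform, so server secrecy still holds.
\end{proof}

\subsection{Description of the scheme for $k+t>n$}\label{sec:hidden}

Here $r=k+t-n$. Define
\[
\tau(w)=\frac{k+(k+w-n)^+(m-1)}{\min\{w,n/2\}}.
\]
As a function of real $w\ge1$, $\tau$ is nonincreasing for $w\le n-k$ and nondecreasing for $w\ge n/2$. On any interval in between it has the form $A_1+A_2/w$, so it is monotone there. Its maximum on $[1,t]$ is therefore $\max\{\tau(1),\tau(t)\}$.

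Choose an integer $\ell$ and an even integer $d$ with $2d/\ell$ equal to this maximum. The rate is
\[
\frac{k\ell}{nd}=\frac{2k}{n\max\{\tau(1),\tau(t)\}},
\]
which is the value in Theorem~\ref{th:ach}. These integers stay fixed as $|\F|\to\infty$.

Let $O$ be an $[nd,nd/2]$ MDS code over $\F$. Its dual is also MDS, so the projection $\Lambda_W$ of $\Lambda$ to any set $W$ of $w$ servers has dimension $\delta_w=2d\min\{w,n/2\}$. Put $a=(m-1)\ell$ and $b=k\ell$. Our choice of $d$ gives
\begin{equation}\label{eq:dim}
\delta_w\ge b+(k+w-n)^+a\qquad(1\le w\le t).
\end{equation}

Call a tuple $\Phi=(\phi^1,\dots,\phi^b)$ \emph{regular at $s$} if $\phi_s^1,\dots,\phi_s^b$ are linearly independent. Since $\delta_1\ge b$, a uniform $\Phi\in\Lambda^b$ is regular at all servers with probability at least $1-n/(|\F|-1)$.

\begin{prot}\label{prot}
The user who wants $X^\theta$ proceeds as follows.
\begin{enumerate}
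\item He draws $\Phi$ uniformly among the tuples in $\Lambda^b$ that are regular at all servers, and lets $G$ be its span.
\item He computes the space $U$ of all $\mu\in V$ such that
\[
\bigl(\ip{\phi_s^j}{\mu_s}\bigr)_{s\in[n]}\in\cC^\perp\quad\text{for every }j\in[b].
\]
\item Let $\bM^i$ be the matrix obtained by stacking $\bM_1^i,\dots,\bM_n^i$. He draws all columns independently, uniformly from $U$ if $i\ne\theta$ and uniformly from $V$ if $i=\theta$.
\end{enumerate}
\end{prot}

\subsection{Properties of the scheme}

\begin{lemm}\label{lem:correct}
Protocol~\ref{prot} satisfies (a), satisfies (b) with $\eta=1/(|\F|-1)$, and is maskable.
\end{lemm}
\begin{proof}
Each column $\mu$ of $\bM^i$ multiplies one row $y\in\cC$ of the encoded file $i$. It contributes $\sum_s\ip{\phi_s^j}{\mu_s}y_s$ to $\ip{\phi^j}{x}$. For $i\ne\theta$ this is zero, which proves (a).

For $i=\theta$, the contribution is the product of a row of $X^\theta$ with the vector $\sum_s\ip{\phi_s^j}{\mu_s}g_s$. By regularity, the $nb$ numbers $\ip{\phi_s^j}{\mu_s}$ are independent and uniform. As the $g_s$ span $\F^k$, the user obtains $X^\theta$ multiplied by a uniform $b\times b$ matrix. This proves (b).

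By regularity again, a nonzero vector of $G$ is nonzero at all $n>t$ servers.
\end{proof}

\begin{lemm}\label{lem:private}
For every $\theta$ and every set $T$ of $t$ servers, $\bM_T$ is within $O(1/|\F|)$ of uniform.
\end{lemm}
\begin{proof}
The desired columns are uniform and independent of the others. So we consider only the $a$ undesired columns.

\emph{Step 1: the view of $T$.} Let $\cC_T$ consist of the codewords of $\cC$ that vanish outside $T$, restricted to $T$. It is a $[t,r]$ MDS code, and $\cC_T^\perp$ is the projection of $\cC^\perp$ to $T$. Say that $\phi\in\Lambda_T$ \emph{annihilates} $\mu\in V_T$ if
\[
\bigl(\ip{\phi_s}{\mu_s}\bigr)_{s\in T}\in\cC_T^\perp .
\]
This is a system of $r$ bilinear equations. For $\Psi\in\Lambda_T^b$, let $Z(\Psi)$ be the space of vectors annihilated by all entries of $\Psi$. If $\Psi$ is regular at every $s\in T$, then $Z(\Psi)$ has codimension exactly $rb$.

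Because $\Phi$ is regular at the servers outside $T$, the values $\ip{\phi_s^j}{\mu_s}$ at those servers can be chosen freely. Hence $U$ projects onto $Z(\Phi_T)$, and the columns seen by $T$ are independent and uniform in $Z(\Phi_T)$.

Let $\nu$ be the distribution on $V_T^a$ obtained by drawing $\Psi$ uniformly from $\Lambda_T^b$ and then drawing $a$ independent uniform vectors from $Z(\Psi)$. The true view is within $n/(|\F|-1)$ of $\nu$. It remains to compare $\nu$ with the uniform distribution $\nu_0$.

\emph{Step 2: a lower bound on the density.} For $\bmu\in V_T^a$, let $\cN(\bmu)$ be the space of all $\phi\in\Lambda_T$ that annihilate every column of $\bmu$. Then
\begin{equation}\label{eq:N}
\dim\cN(\bmu)\ge\delta_t-ra .
\end{equation}
Call $\bmu$ \emph{typical} if, for every $s\in T$, the projection of $\cN(\bmu)$ to $V_s$ has dimension at least $b$.

By \eqref{eq:N}, the event $\Psi\in\cN(\bmu)^b$ has probability at least $|\F|^{-rab}$. If $\bmu$ is typical, then conditionally on this event $\Psi$ is regular on $T$ with probability at least $1-t/(|\F|-1)$. Each such $\Psi$ produces $\bmu$ with probability $|\F|^{rab}\nu_0(\bmu)$. Therefore
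\begin{equation}\label{eq:dens}
\nu(\bmu)\ge\Bigl(1-\frac t{|\F|-1}\Bigr)\nu_0(\bmu)\quad\text{for typical }\bmu .
\end{equation}

\emph{Step 3: most views are typical.} Draw $\bmu$ from $\nu_0$ and fix $s\in T$. Let $\cN_s=\{\phi\in\cN(\bmu):\phi_s=0\}$.

Suppose that $\phi\in\Lambda_T$ vanishes at exactly the servers in $W$, where $s\in W\subseteq T$ and $|W|=w$. There are at most $|\F|^{\delta_t-\delta_w}$ such vectors. For a uniform column $\mu$, the numbers $\ip{\phi_{s'}}{\mu_{s'}}$ with $s'\in T\setminus W$ are independent and uniform. Since $\cC_T$ is MDS,
\[
\Pr[\phi\in\cN(\bmu)]=|\F|^{-a\min\{r,t-w\}} .
\]
Now $\min\{r,t-w\}=r-(k+w-n)^+$. So \eqref{eq:dim} gives
\[
\delta_t-\delta_w-a\min\{r,t-w\}\le\delta_t-ra-b .
\]
Summing over $W$, we get $\E|\cN_s|\le2^{t-1}|\F|^{\delta_t-ra-b}$. By Markov's inequality, $\dim\cN_s\le\delta_t-ra-b$ except with probability $2^{t-1}/|\F|$. In that case \eqref{eq:N} shows that the projection of $\cN(\bmu)$ to $V_s$ has dimension at least $b$.

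Thus $\bmu$ is typical except with probability $t2^{t-1}/|\F|$. Together with \eqref{eq:dens}, this shows that $\nu$ is within $O(1/|\F|)$ of $\nu_0$.
\end{proof}

By Lemmas~\ref{lem:correct} and \ref{lem:private}, Protocol~\ref{prot} is a maskable design with defect $O(1/|\F|)$. Applying Lemma~\ref{lem:convert} and letting $|\F|\to\infty$ proves Theorem~\ref{th:ach}.

\subsection{Proof of Theorem~\ref{th:strict}}\label{sec:star}

We modify the quantum star-product scheme of \cite{ASHPHH} so that it uses one spare check whenever the random masks happen to vanish. After local rescaling of the stored symbols, $\cC=\RS_k$. By hypothesis, $c\ge1$ and $2c+1\le n$.

\textbf{Rounds.} There are $d$ rounds with one qudit per server. In each round take $O=\gamma\star\RS_{c+1}$, so that $O^\perp=\RS_{n-c-1}\supseteq\RS_c$. Let server $s$ multiply its $\mathsf Z$ input by $\gamma_s$. A round then has two input vectors in $\F^n$. The user can apply the checks $\gamma\star\RS_c$ to both, and the checks $\gamma\star\RS_{c+1}$ to the first.

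\textbf{Query.} For each of the $2d$ input vectors, the user independently draws an ordered list of distinct servers $s_0,\dots,s_c$ uniformly. For $i\in[m]$ and $0\le j\le c$, he draws a uniform $u_{ij}\in\F^\ell$ and a uniform polynomial $f_{ij}$ over $\F_q$ of degree less than $t$. The entry of server $s$ is
\begin{equation}\label{eq:star}
\sum_{i,j}\bigl(f_{ij}(\alpha_s)+\mathbf 1[i=\theta,\ s=s_j]\bigr)\ip{u_{ij}}{Y_s^i}.
\end{equation}
At any $t$ servers the coefficients in parentheses are independent and uniform in $\F_q$. So (c) holds exactly.

\textbf{Retrieval.} The terms with $f_{ij}$ in \eqref{eq:star} form a word of $\RS_{k+t-1}=\RS_{n-c}$, on which $\gamma\star\RS_c$ vanishes. Call the first input vector of a round \emph{clean} if all its polynomials are zero. This has probability $p=q^{-tm(c+1)}$. Let $G$ consist of the checks $\gamma\star\RS_{c+1}$ on clean vectors and $\gamma\star\RS_c$ on all others. Then (a) holds. A nonzero check has weight at least $n-c=k+t-1$, so the design is maskable if $k\ge2$.

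A clean vector gives a Vandermonde system for the $c+1$ symbols $\ip{u_{\theta j}}{Y_{s_j}^\theta}$. Any other vector gives the $c$ symbols with $j\ge1$, provided that $u_{\theta0}=0$. Let $a_s$ count these symbols at server $s$ over all rounds. Then $a_s/d\to(2c+p)/n$ in probability as $d\to\infty$.

Take $\ell=\lfloor(2c+p-\zeta)d/k\rfloor$ with a small $\zeta>0$. As $k<n$, with probability tending to $1$ we have $a_s\le\ell$ for all $s$ and $\sum_sa_s\ge k\ell$. On this event, Lemma~\ref{lem:count} gives a value of the vectors $u_{\theta j}$ for which the user's equations have rank $k\ell$. The coefficients of those equations are linear in these vectors. By the Schwartz--Zippel lemma, uniform vectors also give rank $k\ell$, except with probability $k\ell/|\F|$.

Let $|\F|\to\infty$, then $d\to\infty$, then $\zeta\to0$. Lemma~\ref{lem:convert} yields the rate $(2c+p)/n$. \hfill$\square$

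\subsection{Proof of Theorem~\ref{th:t1}}\label{sec:t1}

After local rescaling, $\cC^\perp=\RS_{n-k}$. By translating the locators within $\F$, we may assume that they are nonzero. Put $e=\lfloor n/2\rfloor$, so that $e\ge n-k$.

\textbf{The box.} Let $O=\RS_e\times\RS_e$ for even $n$. For odd $n$, add the generator $((\alpha_s^e)_s,(\alpha_s^{-1})_s)$. In both cases $\dim O=n$. The \emph{box} takes a pair $(w_s,w_s')$ from each server and returns the $n$ inner products of $(w,w')$ with a basis of $O$.

\begin{lemm}\label{lem:box}
The following statements hold.
\begin{enumerate}
\item $O^\perp$ is obtained from $O$ by rescaling coordinates. Hence two qudits per server provide two uses of the box.
\item No nonzero vector of $O$ is supported on one server.
\item If server $s$ inputs $(w_s,w_s')$ in one use and $\alpha_s^e(w_s,w_s')$ in another, the outputs determine $w$ and $w'$.
\end{enumerate}
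\end{lemm}
\begin{proof}
Let $\kappa=\sum_s\gamma_s/\alpha_s$. It is nonzero, since otherwise $\gamma$ would be orthogonal to the $n$ independent vectors $(\alpha_s^j)_s$ with $-1\le j\le n-2$.

1) For even $n$, use $\RS_e^\perp=\gamma\star\RS_e$. For odd $n$, \eqref{eq:gamma} shows that $O^\perp$ consists of the pairs $((\gamma_sf(\alpha_s))_s,(\gamma_sg(\alpha_s))_s)$ with $\deg f,\deg g\le e$ whose coefficients satisfy $f_e+\kappa g_0=0$. Dividing the entries of the two halves by $\gamma_s$ and by $-\gamma_s\alpha_s/\kappa$, respectively, gives $O$.

2) Up to nonzero factors, each half of a vector of $O$ is the evaluation of a polynomial of degree at most $n-2$.

3) If all outputs vanish, then $w,w'\in\RS_{2e}^\perp$. For even $n$ both are zero. For odd $n$ we get $w=\lambda\gamma$ and $w'=\lambda'\gamma$. By \eqref{eq:gamma}, the extra generator gives $\kappa\lambda'=0$ in the first use and $\lambda=0$ in the second.
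\end{proof}

\textbf{Query.} The box is used $d$ times, where
\[
d=2kn^{m-1}(1+\rho+\dots+\rho^{m-2}+2\rho^{m-1}),
\]
and $\ell=4n^m$. The integer $d$ is even, and $k\ell/(nd)$ is the claimed rate.

For nonempty $\cJ\subseteq[m]$, a \emph{term of type $\cJ$} consists of $\bp\in\F^d$ and vectors $u_i,u_i'\in\F^\ell$ for $i\in\cJ$. Its value at server $s$ is the pair
\[
\Bigl(\sum_{i\in\cJ}\ip{u_i}{Y_s^i},\ \sum_{i\in\cJ}\ip{u_i'}{Y_s^i}\Bigr).
\]
In the $j$-th use of the box, a server inputs the sum over its terms of $\bp_j$ times the value. Each server receives
\[
n_\cJ=2k(n-k)^{|\cJ|-1}k^{m-|\cJ|}
\]
terms of type $\cJ$, with the convention $0^0=1$.

For each nonempty $\cJ$ with $\theta\notin\cJ$, the user forms $n_\cJ+n_{\cJ\cup\{\theta\}}$ \emph{groups}. This number is a multiple of $n$. A group has one term per server, and all its terms share the same uniform $\bp$ and $(u_i,u_i')_{i\in\cJ}$. At $n-k$ of the servers, the term also has fresh uniform vectors $u_\theta,u_\theta'$. These servers are shifted cyclically from group to group, which gives each server the stated numbers of terms. The terms of type $\{\theta\}$ are drawn independently and uniformly.

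A single server thus has $n_\cJ$ independent uniform terms of each type, whatever $\theta$ is. So (c) holds exactly.

\textbf{Retrieval.} By the binomial theorem, there are
\[
d_1=2kn^{m-1}(1+\rho+\dots+\rho^{m-2})
\]
groups, and $d=d_1+2n_{\{\theta\}}$. For a group $g$, let $o_g\in\F^n$ be the output of the box on the values of its terms. The $nd$ observed symbols are linear functions of the $o_g$ and of the values of the terms of type $\{\theta\}$. These are $nd_1+2n\,n_{\{\theta\}}=nd$ unknowns.

The determinant of this system is a nonzero polynomial in the vectors $\bp$. To see this, give the groups the first $d_1$ standard basis vectors. Give the $j$-th term of type $\{\theta\}$ at server $s$ the entries $(1,\alpha_s^e)$ in the $j$-th pair of the remaining coordinates, and zeros elsewhere. Part 3 of Lemma~\ref{lem:box} then solves the system. Hence the user finds all the unknowns with probability tending to $1$ as $|\F|\to\infty$.

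Each $o_g$ determines the checks $\RS_{n-k}=\cC^\perp$ on both halves of the group's values. The undesired part of each half is a word of $\cC$ and cancels. What remains is a Vandermonde system for the $n-k$ desired symbols of that half.

Altogether the user learns $\ip u{Y_s^\theta}$ for $2\sum_{\cJ\ni\theta}n_\cJ=\rho\ell$ independent uniform vectors $u$ at each server. By Lemma~\ref{lem:count} and the Schwartz--Zippel lemma, these symbols determine $X^\theta$ with probability tending to $1$.

Each of these symbols has the form $\ip\phi x$ with $\phi\in\Lambda$. Let $G$ be the span of these $\phi$, or $G=0$ if the system above is singular. Then (a) and (b) hold, and the design is maskable by parts 1 and 2 of Lemma~\ref{lem:box}. Lemma~\ref{lem:convert} completes the proof. \hfill$\square$

\section{Converse}\label{sec:conv}

We now prove Theorem~\ref{th:conv}. The idea is to measure how much of each file a colluding set exposes when some other servers are opened to the user. Correctness forces the desired file to be exposed, and user secrecy then forces every file to be exposed. The exposed undesired files must take up room in the download.

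Fix any QPIR scheme with error probability $\epsilon\le1/2$. All entropies below are conditioned on $Q$. By Fano's inequality and data processing,
\begin{equation}\label{eq:fano}
H(X^\theta|\cA)\le\Delta:=\epsilon L+h_2(\epsilon),
\end{equation}
where $h_2$ is the binary entropy.

For disjoint sets $B$ and $T$ of servers, $\cA_T\cH_B$ denotes the joint system after the servers in $T$ have acted and before those in $B$ have. Choose such a pair uniformly with $|B|=k-r$ and $|T|=t$, and define
\[
z_i=\E_{B,T}\,I(\cA_T\cH_B;X^i|Y_B).
\]
The state of $X\cA_T\cH_B$ depends on $Q$ only through $Q_T$. By user secrecy, \emph{$z_i$ does not depend on the desired index.}

\begin{lemm}\label{lem:low}
For every $i$, we have $z_i\ge\frac rk\bigl(L-\frac{2c}nD\bigr)-\Delta$.
\end{lemm}
\begin{proof}
We may compute $z_i$ with $\theta=i$. Given $Y_B$ and $Q$, the system $\cA_B$ is obtained from $\cH_B$ by a fixed channel. Hence
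\begin{equation}\label{eq:dp}
I(\cA_{T\cup B};X^\theta|Y_B)\le I(\cA_T\cH_B;X^\theta|Y_B).
\end{equation}

If $k+t>n$, then $T\cup B=[n]$ and $c=0$. By \eqref{eq:fano}, the left side of \eqref{eq:dp} is at least $H(X^\theta|Y_B)-\Delta=rL/k-\Delta$.

If $k+t\le n$, then $r=1$. Choose a uniform set $S$ of $k+t-1=n-c$ servers and a uniform ordered subset $J=\{s_1,\dots,s_k\}$ of $S$. Put $B_j=J\setminus\{s_j\}$. The symbols $Y_J^\theta$ are in bijection with $X^\theta$, and $Y_{s_j}^\theta$ is independent of $Y_{B_j}$. The chain rule and \eqref{eq:ind} give
\begin{align*}
I(\cA_S;X^\theta)&=\sum_{j=1}^kI(\cA_S;Y_{s_j}^\theta|Y_{s_1}^\theta,\dots,Y_{s_{j-1}}^\theta)\\
&\le\sum_{j=1}^kI(\cA_S;X^\theta|Y_{B_j}).
\end{align*}
Each pair $(B_j,S\setminus B_j)$ is distributed as $(B,T)$. So by \eqref{eq:dp}, the expectation of the last sum is at most $kz_\theta$. On the other hand,
\[
L-\Delta\le I(\cA;X^\theta)\le I(\cA_S;X^\theta)+2\sum_{s\notin S}\log\dim\cA_s .
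\]
Taking expectations gives $L-\Delta\le kz_\theta+2cD/n$.
\end{proof}

\begin{lemm}\label{lem:sum}
We have $\sum_iz_i\le2tD/n$.
\end{lemm}
\begin{proof}
The files are independent given $Y_B$, and $\cH_B$ is independent of $X$. By the chain rule and \eqref{eq:ind},
\begin{align*}
\sum_iI(\cA_T\cH_B;X^i|Y_B)&\le I(\cA_T;X|\cH_BY_B)\\
&\le2\sum_{s\in T}\log\dim\cA_s .
\end{align*}
Now average over $(B,T)$.
\end{proof}

The next lemma has no factor $2$, although the servers are entangled. It is the source of the exact value in Corollary~\ref{co:exact}.

\begin{lemm}\label{lem:wm}
For every desired index $\theta$, we have $H(\cA|X^\theta)\ge\sum_{i\ne\theta}z_i$.
\end{lemm}
\begin{proof}
Fix an ordering $\pi$ of the servers. Let $B$ be the first $k-r$ servers, $T$ the next $t$, and $E$ the rest. By the chain rule,
\begin{align*}
H(\cA|X^\theta)={}&H(\cA_B|X^\theta)+H(\cA_T|\cA_BX^\theta)\\
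&+H(\cA_E|\cA_{B\cup T}X^\theta).
\end{align*}
By conditioning and data processing, the first term is at least $H(\cA_B|X)$ and the third is at least $H(\cA_E|\cH_{B\cup T}X)$. In the same way, the second is at least
\begin{align*}
H(\cA_T|\cH_BY_BX^\theta)={}&H(\cA_T|\cH_BX)\\
&+I(\cA_T\cH_B;X|Y_BX^\theta),
\end{align*}
where the equality uses that $\cH_B$ is independent of $X$. Since the files are independent given $Y_B$, the chain rule and \eqref{eq:ind} show that the last term is at least $\sum_{i\ne\theta}I(\cA_T\cH_B;X^i|Y_B)$.

Let $P_\pi(s)$ be the set of servers that precede $s$, and put
\[
F(\pi)=\sum_{s=1}^nH(\cA_s|\cH_{P_\pi(s)}X).
\]
Expand each of the three entropies conditioned on $X$ by the chain rule, in the order $\pi$. Then replace every answer in the conditioning by the corresponding initial system. By data processing, their sum is at least $F(\pi)$. Thus
\begin{equation}\label{eq:F}
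H(\cA|X^\theta)\ge F(\pi)+\sum_{i\ne\theta}I(\cA_T\cH_B;X^i|Y_B).
\end{equation}

Let $\bar\pi$ be the reverse ordering. The sets $P_\pi(s)$ and $P_{\bar\pi}(s)$ are disjoint. For each value of $(X,Q)$, apply \eqref{eq:wm} to the state in which only server $s$ has acted. Summing over $s$ gives $F(\pi)+F(\bar\pi)\ge0$. Hence $F$ has nonnegative mean over all orderings, and averaging \eqref{eq:F} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
We have $D\ge H(\cA)=I(\cA;X^\theta)+H(\cA|X^\theta)$. By \eqref{eq:fano} and Lemmas~\ref{lem:low} and \ref{lem:wm},
\[
D\ge L+(m-1)\frac rk\Bigl(L-\frac{2c}nD\Bigr)-m\Delta .
\]
By Lemmas~\ref{lem:low} and \ref{lem:sum},
\[
\frac{2t}nD\ge m\,\frac rk\Bigl(L-\frac{2c}nD\Bigr)-m\Delta .
\]
Also $D\ge L-\Delta$. Since $L\ge1$, we have $\Delta/L\to0$ as $\epsilon\to0$. So every achievable rate $R$ satisfies $R\le1$ and
\begin{align*}
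1&\ge R+(m-1)\frac rk\Bigl(R-\frac{2c}n\Bigr),\\
\frac{2t}n&\ge m\,\frac rk\Bigl(R-\frac{2c}n\Bigr).
\end{align*}
If $2c\ge n$, the theorem only asserts $R\le1$. Otherwise $C_\infty=2c/n$, and the last two inequalities rearrange to its two bounds.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have studied QPIR and QSPIR from MDS-coded and colluding servers for a fixed number of files and without restrictions on the scheme. For $k+t>n$, we found the exact capacity under the conditions of Corollary~\ref{co:exact}, and its reciprocal to within $n/2$ in every case. For $k+t\le n$, we showed that the capacity of schemes induced from strongly linear PIR is the true QPIR capacity exactly when it equals $1$.

A formula for all $(n,k,t,m)$ remains open, and we see three directions. The first is the range $n/2<k+t-1<n$, where our schemes exceed $C_\infty$ by an amount exponentially small in $m$, while the converse allows $O(1/m)$. We do not claim that the rate of Theorem~\ref{th:t1} is optimal.

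The second is the additive constant in Corollary~\ref{co:first} when $2t<n$ or \eqref{eq:range} fails. Theorem~\ref{th:ach} is not always optimal there: for $k=n\ge3$ and $t=1$, Theorem~\ref{th:t1} gives the larger rate $2/(m+1)$.

The third is to attain \eqref{eq:exact} with no error at all, or over small fields. Our schemes have exact secrecy, but their error probability vanishes only as the extension field grows.

\end{document}
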